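\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\step}[1]{\par\medskip\noindent{\it\underline{#1}}:\ }

\title{Polynomial lower bounds for the scaling factor of discretely self-similar singularities of the 3D Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a backward $\lambda$-discretely self-similar solution of the Navier-Stokes equations bounded by $C_*/(\sqrt{-t}+|x|)$ vanishes if $C_*^2\log\lambda\le c$, where $c$ is an absolute constant. We also remove the assumption of spatial decay: a solution bounded by $M/\sqrt{-t}$ is constant in space if $M^4\log\lambda\le c$. If the scaling is composed with an arbitrary rotation and $C_*^3\log\lambda\le c$, the solution is exactly rotated self-similar. Finally, the $L^5$ norm of a nonzero solution over one period has a positive lower bound independent of $\lambda$.

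\noindent{\bf keywords:} Navier-Stokes equations, discretely self-similar singularities, Liouville theorems
\end{abstract}

\section{Introduction}

This paper deals with smooth solutions of the Navier-Stokes equations
\begin{equation}\label{NS}
\partial_tu+(u\cdot\nabla)u-\Delta u=-\nabla p,\qquad\nabla\cdot u=0
\end{equation}
in $Q=\R^3\times(-\infty,0)$, with velocity $u$ and pressure $p$. Let $R_\theta=e^{\theta J}$ be the rotation by the angle $\theta$ about the $x_3$-axis. Given $\lambda>1$ and $\theta\in\R$, we call $u$ rotated discretely self-similar, or $(\lambda,\theta)$-RDSS, if
\begin{equation}\label{RDSS}
u(x,t)=\lambda R_\theta\,u(\lambda R_{-\theta}x,\lambda^2t)\quad\forall\,(x,t)\in Q.
\end{equation}
For $\theta=0$ we say that $u$ is $\lambda$-DSS. If \eqref{RDSS} holds for every $\lambda>1$ with $\theta=2\alpha\log\lambda$, then $u$ is rotated self-similar, or $\alpha$-RSS. The case $\alpha=0$ is the self-similar blow-up proposed by Leray \cite{Le}. It was excluded by Ne\v{c}as, R\r{u}\v{z}i\v{c}ka and \v{S}ver\'ak \cite{NRS} for profiles in $L^3$, and by Tsai \cite{Ts} for profiles in $L^q$, $3<q\le\infty$, up to constant profiles when $q=\infty$.

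The other classes are usually studied under the bound
\begin{equation}\label{decay}
|u(x,t)|\le\frac{C_*}{\sqrt{-t}+|x|}\quad\forall\,(x,t)\in Q.
\end{equation}
Chae and Wolf \cite[Theorem 1.3]{CW} found a number $\lambda_*(C_*)>1$ such that $\lambda$-DSS solutions satisfying \eqref{decay} vanish for $\lambda<\lambda_*$. They argue by compactness, which gives no value for $\lambda_*$. A conjecture attributed to Perelman \cite[Conjecture 8.9]{Tsb} asserts that RSS solutions satisfying \eqref{decay} vanish. Pineau and Vicol \cite[Theorems 1.4, 1.6, 1.7]{PV} recently proved it for small and for large $|\alpha|$. They also gave an effective proof of the theorem of Chae and Wolf, and extended it to RDSS solutions for which $|\theta|/\log\lambda$ is small or large and both $\theta$ and $\lambda-1$ are small. These theorems all assume \eqref{decay}, and their statements give no formula for the thresholds. An analogue for stationary solutions is due to Shi and Zhang \cite{SZ}.

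In the opposite direction, Alp\"oge and Buckmaster have announced a computer-assisted blow-up construction based on an RDSS solution. We know it only from the account in \cite[Sections 1.3, 10.4]{NGS}, and we do not use it. If it is confirmed, the size of the scaling factors that can occur becomes a question about actual singularities.

Throughout, $S=2\log\lambda$, and $c,C$ are positive absolute constants which may change from line to line. We write $B(x,r)$ for balls, and $Q(z,r)=B(x,r)\times(t-r^2,t)$ for $z=(x,t)$.

\medskip
Our first main result says that one can take $\lambda_*=\exp(c/C_*^2)$.

\begin{thm}\label{T1}
There is an absolute constant $c>0$ with the following property. Let $C_*\ge1$, and let $u$ be a $\lambda$-DSS solution of \eqref{NS} satisfying \eqref{decay}. If $C_*^2\log\lambda\le c$, then $u\equiv0$.
\end{thm}

In \cite{CW,PV} the solution is shown to be close to a self-similar one. We show instead that a short period forces exact self-similarity.

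\begin{thm}\label{T2}
There is an absolute constant $\eps\in(0,1)$ with the following property. Let $\lambda>1$, $\theta\in\R$, and let $u$ be a $(\lambda,\theta)$-RDSS solution of \eqref{NS} such that
\begin{equation}\label{small}
|u(x,t)|\le\frac{\eps}{(\sqrt S+|\theta|)\sqrt{-t}+(S+|\theta|)|x|}\quad\forall\,(x,t)\in Q.
\end{equation}
Then $u$ is $\alpha$-RSS with $\alpha=\theta/S$. If $\theta=0$, then $u\equiv0$.
\end{thm}

\begin{rem}
For $\theta=0$ and $S\le1$, the denominator in \eqref{small} is comparable to the parabolic distance between $(x,t)$ and $(\lambda x,\lambda^2t)$. Thus \eqref{small} only requires a small Reynolds number at that length. The theorem is modelled on Yorke's lower bound for the periods of a Lipschitz vector field \cite{Yo}; see \cite{Ku} for the two-dimensional Navier-Stokes equations. The gain obtained from forces with zero time average is familiar from the theory of time-periodic flows \cite{Ky}. The difficulty here is the unbounded drift in the similarity variables, which destroys this gain far from the origin.
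\end{rem}

Our second main result needs no decay in space.

\begin{thm}\label{T3}
There is an absolute constant $A$ with the following property. Let $M\ge1$, and let $u$ be a $(\lambda,\theta)$-RDSS solution of \eqref{NS} such that
\begin{equation}\label{typeI}
|u(x,t)|\le\frac M{\sqrt{-t}}\quad\forall\,(x,t)\in Q.
\end{equation}
If $\nabla u\not\equiv0$, then there are $m,k\in\Z$ with
\begin{equation}\label{res}
|m|\le AM^4,\qquad e^{-AM^2}\le\frac{|m\theta+2\pi k|}{S}\le AM^4.
\end{equation}
In particular, a $\lambda$-DSS solution satisfying \eqref{typeI} is independent of $x$ if $M^4\log\lambda<\pi/A$.
\end{thm}

\begin{rem}\label{R2}
Solutions independent of $x$ do occur, for example $u=e_1/\sqrt{-t}$. If $u$ is $\alpha$-RSS and $\nabla u\not\equiv0$, we may apply the theorem with $S$ so small that \eqref{res} forces $k=0$. This gives
\[
e^{-CM^2}\le|\alpha|\le AM^4 .
\]
Hence \cite[Theorem 1.4]{PV} also holds without spatial decay, with explicit thresholds.
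\end{rem}

As a first application we treat arbitrary rotations.

\begin{thm}\label{T4}
There are absolute constants $c,C>0$ with the following property. Let $C_*\ge1$, $C_*^3\log\lambda\le c$ and $\theta\in\R$. Let $u\not\equiv0$ be a $(\lambda,\theta)$-RDSS solution of \eqref{NS} satisfying \eqref{decay}. Then there are integers $j$ and $1\le q\le CC_*$ such that $u$ is $\alpha$-RSS with
\[
\alpha=\frac{\theta-2\pi j/q}{S},\qquad e^{-CC_*^2}\le|\alpha|\le CC_*^2 .
\]
\end{thm}

So for such $\lambda$ no nonzero solution exists unless $\theta$ lies, modulo $2\pi$, in a set of measure at most $CC_*^4\log\lambda$. It also follows that Perelman's conjecture is equivalent to the validity of the theorem of Chae and Wolf for all rotations, with $\lambda_*$ independent of $\theta$.

The second application involves no pointwise bound and no restriction on $\lambda$.

\begin{thm}\label{T5}
There is an absolute constant $\eps_1>0$ such that, for every $\lambda>1$, a $\lambda$-DSS solution of \eqref{NS} with
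\[
\int_{-\lambda^2}^{-1}\int_{\R^3}|u|^5\,dx\,dt\le\eps_1
\]
vanishes identically.
\end{thm}

For comparison, Leray's blow-up rate $\|u(t)\|_{L^5}\ge c(-t)^{-1/5}$ bounds this integral from below only by $c\log\lambda$.

\begin{rem}
We do not know whether $\lambda_*$ can be chosen independently of $C_*$, or whether the exponent $4$ in Theorem \ref{T3} can be lowered to $2$. The scale $C_*^{-2}$ in Theorem \ref{T1} is that of the local existence time for data of size $C_*$, but we do not claim that it is optimal. Perelman's conjecture is not settled here for $e^{-CC_*^2}\le|\alpha|\le CC_*^2$.
\end{rem}

\section{Rigidity for short periods -- Proof of Theorems \ref{T1} and \ref{T2}}

Let $\mathbb P$ be the Leray projection, and let $K(x,t)$ be the kernel of $-e^{t\Delta}\mathbb P\,\nabla\cdot$, which maps matrices to vectors. It is odd in $x$, equivariant under rotations, and satisfies $K(rx,r^2t)=r^{-4}K(x,t)$. We use the classical estimates
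\begin{equation}\label{K}
|\partial_t^j\nabla^lK(x,t)|\le C_{j,l}\,(|x|+\sqrt t)^{-4-l-2j},\qquad t>0
\end{equation}
(see \cite[Section 3]{KNSS}, and note that $\partial_tK=\Delta K$). A continuous field satisfying \eqref{typeI} for some $M$ is called {\it mild} if
\begin{equation}\label{mild}
u(t)=\int_{-\infty}^tK(t-t')*(u\otimes u)(t')\,dt'\quad\forall\,t<0.
\end{equation}
By Lemma \ref{LA1}, a solution satisfying \eqref{decay} or \eqref{small} is mild.

\step{1. The integral equation for the profile}
Let $u$ be as in Theorem \ref{T2}. Put $\alpha=\theta/S$ and define $W$ by
\[
u(x,t)=\frac{R_{\alpha s}W(y,s)}{\sqrt{-t}},\qquad y=\frac{R_{-\alpha s}x}{\sqrt{-t}},\qquad s=-\log(-t).
\]
Then \eqref{RDSS} says that $W$ is $S$-periodic in $s$, and $u$ is $\alpha$-RSS exactly when $W$ does not depend on $s$. The bound \eqref{small} reads $|W|\le\eps/d$, where
\[
d(y)=\sqrt S+|\theta|+\beta|y|,\qquad\beta=S+|\theta|.
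\]
In \eqref{mild} substitute $t'=e^\sigma t$, and use the scaling and equivariance of $K$. This gives $W=\cT(W\otimes W)$, where
\[
\cT F(y,s)=\int_0^\infty\int_{\R^3}G(y,z,\sigma)F(z,s-\sigma)\,dz\,d\sigma,
\]
\[
G=e^{-\sigma/2}R_{-\alpha\sigma}K(\xi-z,\tau),\qquad\xi=e^{-\sigma/2}R_{\alpha\sigma}y,\qquad\tau=1-e^{-\sigma}.
\]
The operator $\cT$ commutes with translations in $s$. Since $\|K(\tau)\|_{L^1}=C\tau^{-1/2}$,
\begin{equation}\label{Tinf}
\|\cT F\|_\infty\le C\|F\|_\infty .
\end{equation}
The main point is the following improvement of \eqref{Tinf}.

\begin{lem}\label{L1}
There is an absolute constant $C_0$ with the following property. If $F$ is continuous, $S$-periodic in $s$, has zero mean in $s$, and $|F(y,s)|\le1/d(y)$, then $\|\cT F\|_\infty\le C_0$.
\end{lem}

If $d(0)\ge1$, the lemma follows from \eqref{Tinf}. In steps 2 and 3 we prove it for $d(0)<1$. In that case $S<1$ and $S\le\beta\le d(0)$.

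\step{2. A weighted estimate}
For all $\xi\in\R^3$ and $r>0$,
\[
\int_{B(\xi,r)}\frac{dz}{d(z)}\le\frac{Cr^3}{d(\xi)} .
\]
Indeed, if $r\le|\xi|/2$, then $d\ge d(\xi)/2$ on the ball. Otherwise the ball lies in $B(0,3r)$, so the integral is at most $C\min\{r^3/d(0),\,r^2/\beta\}$, while $d(\xi)\le d(0)+2\beta r$. Summing over the radii $r=2^n\sqrt\tau$, $n\ge0$, we obtain
\begin{equation}\label{A1}
\int_{\R^3}\frac{dz}{(|\xi-z|+\sqrt\tau)^4\,d(z)}\le\frac C{\sqrt\tau\,d(\xi)} .
\end{equation}

\step{3. Cancellation in time}
Fix $y$, and regard $\xi$ and $\tau$ as functions of $\sigma$. Set
\[
h(\sigma)=\frac{d(\xi)}{\sqrt\tau}=\frac{d(0)+\beta e^{-\sigma/2}|y|}{\sqrt{1-e^{-\sigma}}},\qquad D=S\,\partial_\sigma .
\]
Then $h\to\infty$ as $\sigma\to0$, and
\[
\beta\le h,\qquad\beta|\xi|\le h\sqrt\tau,\qquad S\le d(0)^2\le h^2\tau .
\]
The matrices $S(-\frac12I\pm\alpha J)$ have operator norm at most $\beta$. Hence, on the set $\{h\le2\}$ and for $j=1,2$,
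\begin{gather*}
|D^j\xi|\le\beta^j|\xi|\le h^j\sqrt\tau,\qquad|D^j\tau|\le S\le2h^j\tau,\\
|D^j(e^{-\sigma/2}R_{-\alpha\sigma})|\le h^je^{-\sigma/2},\qquad|D^jd(\xi)|\le h^jd(\xi).
\end{gather*}
In particular $|D^jh|\le Ch^{j+1}$ on this set.

Choose a smooth $\chi:[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Split $G=G_0+G_1$ with $G_1=\chi(h)G$. Then $G_0$ is supported in $\{h\ge1\}$ and $G_1$ in $\{h\le2\}$. By \eqref{K}, each spatial derivative of $K$ costs at most a factor $C\tau^{-1/2}$, and each time derivative a factor $C\tau^{-1}$. The chain rule therefore yields
\begin{equation}\label{G}
|G_0|+|D^2G_1|\le\frac{Ce^{-\sigma/2}\min\{1,h^2\}}{(|\xi-z|+\sqrt\tau)^4}.
\end{equation}

Since $F$ has zero mean, we may take the periodic primitive of zero mean twice. This gives $F=S^2\partial_s^2F_2$, with $F_2$ periodic and $|F_2|\le1/d$. In the part of $\cT F$ containing $G_1$ we integrate by parts twice in $\sigma$. There are no boundary terms, because $G_1$ vanishes near $\sigma=0$, and $G_1$ and $DG_1$ decay exponentially as $\sigma\to\infty$. From \eqref{G} and \eqref{A1} we get
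\[
|\cT F(y,s)|\le\int_0^\infty\!\!\int_{\R^3}\frac{|G_0|+|D^2G_1|}{d(z)}\,dz\,d\sigma
\le C\int_0^\infty e^{-\sigma/2}\min\{h,h^{-1}\}\,\frac{d\sigma}\tau .
\]
The integral over $(1,\infty)$ is bounded by an absolute constant. On $(0,1)$, $\tau$ is comparable to $\sigma$ and $h$ is comparable to $d(y)/\sqrt\sigma$. The integral over $(0,1)$ is thus at most
\[
C\int_0^\infty\min\Big\{\frac{d(y)}{\sqrt\sigma},\frac{\sqrt\sigma}{d(y)}\Big\}\frac{d\sigma}\sigma=4C .
\]
This proves Lemma \ref{L1}.

\step{4. Proof of Theorem \ref{T2}}
For $a\in\R$ let $W_a(y,s)=W(y,s+a)$ and $Z=W_a-W$. Then $Z$ is bounded and $Z=\cT F$, with
\[
F=W_a\otimes W_a-W\otimes W=Z\otimes W_a+W\otimes Z .
\]
The first expression shows that $F$ has zero mean in $s$. The second shows that $|F|\le2\eps\|Z\|_\infty/d$. Lemma \ref{L1} gives $\|Z\|_\infty\le2C_0\eps\|Z\|_\infty$, so $Z=0$ if $\eps<1/(2C_0)$. Since $a$ is arbitrary, $u$ is $\alpha$-RSS.

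If $\theta=0$, then $u$ is self-similar with a profile in $L^4(\R^3)$. Such a profile vanishes by \cite[Theorem 1]{Ts}.\qed

\step{5. Proof of Theorem \ref{T1}}
Take $c=\eps^2/2$. Then $C_*\sqrt S\le\eps$ and $S\le\sqrt S$. Hence \eqref{decay} implies \eqref{small} with $\theta=0$.\qed

\section{Solutions without spatial decay -- Proof of Theorem \ref{T3}}

We first show that a nonzero mild solution cannot be self-similar up to an error $e^{-CM^2}$. As in \cite{PV}, we play an upper bound for the vorticity, obtained from the head pressure, against a lower bound. The head pressure and the Gaussian barrier go back to \cite{NRS,Ts}. We prove both bounds by comparison arguments which need no decay of $u$. We then use analyticity to show that the error is smaller than this unless \eqref{res} holds.

\step{1. Preliminaries}
In steps 1--3, $u\not\equiv0$ is any mild solution satisfying \eqref{typeI} with $M\ge1$. No symmetry is assumed. We use the non-rotating variables
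\[
u(x,t)=\frac{U(y,s)}{\sqrt{-t}},\quad p(x,t)=\frac{P(y,s)}{-t},\quad y=\frac x{\sqrt{-t}},\quad s=-\log(-t),
\]
and put
\[
\Omega=\nabla\times U,\qquad V=U+\tfrac12y,\qquad\cL=\Delta-V\cdot\nabla,\qquad\Psi=e^{|y|^2/8}.
\]
Then
\begin{equation}\label{Leray}
\partial_sU+\tfrac12U+(V\cdot\nabla)U-\Delta U+\nabla P=0\quad\text{in }\R^3\times\R .
\end{equation}
Lemma \ref{LA2}, Cauchy's estimates and scaling give
\begin{equation}\label{der}
|\nabla^lU|\le C_lM^{l+1},\qquad|\nabla P|\le CM^3,
\end{equation}
where the second bound is read off from \eqref{NS}. We have
\[
\cL\Psi=\Big(\frac34-\frac{|y|^2}{16}-\frac{U\cdot y}4\Big)\Psi .
\]
For $|y|\ge8M$ the bracket is at most $-1$, and it never exceeds $\frac34+\frac{M^2}4$. Hence
\begin{equation}\label{Psi}
\cL\Psi\le-\Psi+e^{9M^2}\mathbf 1_{B(0,8M)} .
\end{equation}

\step{2. Upper bound for the vorticity}
Suppose that $\delta>0$ and
\begin{equation}\label{delta}
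|V\cdot\partial_sU|\le\delta\Psi\quad\text{in }\R^3\times\R .
\end{equation}
We claim that
\begin{equation}\label{upper}
\int_{\R^3}e^{-|y|^2}|\Omega(y,s)|\,dy\le e^{CM^2}\sqrt\delta\quad\forall\,s\in\R .
\end{equation}

Fix $s$, and let $\Pi=P+\frac12|U|^2+\frac12y\cdot U$. From \eqref{Leray} and $\Delta P=-\partial_iU_j\partial_jU_i$ we find
\[
V\cdot\nabla\Pi=V\cdot(\Delta U-\partial_sU),\qquad\Delta\Pi=|\Omega|^2+V\cdot\Delta U .
\]
Thus $\cL\Pi=|\Omega|^2+V\cdot\partial_sU$. Put $H=\Pi-2\delta\Psi$ and $\eta=2\delta e^{9M^2}$. By \eqref{Psi} and \eqref{delta},
\[
\cL H\ge|\Omega|^2+\delta\Psi-\eta\mathbf 1_{B(0,8M)} .
\]
By \eqref{der}, $\Pi$ grows at most linearly. So $H\to-\infty$ at infinity, and $H$ has a global maximum at some point $y_0$. Since $\cL H(y_0)\le0$, we have $|y_0|<8M$.

The function $\phi=(H(y_0)-H+\eta)^{1/2}$ is smooth, tends to infinity at infinity, and satisfies $\phi\ge\phi(y_0)=\sqrt\eta$. Moreover,
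\[
-\cL\phi=\frac{\cL H}{2\phi}+\frac{|\nabla\phi|^2}\phi\ge\frac{|\Omega|^2-\eta}{2\phi}+\frac{|\nabla\phi|^2}\phi\ge|\Omega|-\phi+\frac{|\nabla\phi|^2}\phi .
\]
Let $\cL_0=\Delta-\frac12y\cdot\nabla=\cL+U\cdot\nabla$. Since $|U\cdot\nabla\phi|\le|\nabla\phi|^2/\phi+M^2\phi/4$, we arrive at
\[
(2M^2-\cL_0)\phi\ge|\Omega| .
\]
As $|\Omega|$ is bounded and Lipschitz, the equation $(2M^2-\cL_0)\psi=|\Omega|$ has a bounded $C^2$ solution, given by Mehler's formula
\[
\psi(y)=\int_0^\infty\frac{e^{-2M^2\sigma}}{(4\pi\tau)^{3/2}}\int_{\R^3}\exp\Big(-\frac{|z-e^{-\sigma/2}y|^2}{4\tau}\Big)|\Omega(z,s)|\,dz\,d\sigma,
\]
where again $\tau=1-e^{-\sigma}$. The function $\phi-\psi$ attains its minimum, and this minimum is nonnegative by the maximum principle. We evaluate at $y_0$ and keep only $1\le\sigma\le2$, where $\tau\ge\frac12$. This gives
\[
\sqrt\eta\ge\psi(y_0)\ge c\,e^{-4M^2-|y_0|^2}\int_{\R^3}e^{-|z|^2}|\Omega(z,s)|\,dz,
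\]
and \eqref{upper} follows.

\step{3. Lower bound for the vorticity}
We claim that
\begin{equation}\label{lower}
\sup_{s\in\R}\int_{\R^3}e^{-|y|^2}|\Omega(y,s)|\,dy\ge e^{-CM^2}.
\end{equation}
The vorticity equation gives $(\partial_s-\cL)|\Omega|^2\le2(|\nabla U|-1)|\Omega|^2$. Let $E$ be a ball or the exterior of a ball. Let $\Phi=\Phi(y)\ge1$ be smooth on $\overline E$, with $\Phi\to\infty$ at infinity if $E$ is unbounded. Then
\begin{equation}\label{MP}
-\cL\Phi\ge\big(2|\nabla U|-\tfrac32\big)\Phi\ \text{ in }E\times\R
\quad\Longrightarrow\quad
\sup_{E\times\R}\frac{|\Omega|^2}\Phi\le\sup_{\partial E\times\R}\frac{|\Omega|^2}\Phi .
\end{equation}
Indeed, $w=|\Omega|^2/\Phi$ is bounded, tends to zero at spatial infinity uniformly in $s$, and satisfies
\[
\big(\partial_s-\cL-2\nabla\log\Phi\cdot\nabla+\tfrac12\big)w\le0 .
\]
The maximum principle gives $w\le\sup_{\partial E\times\R}w+e^{-(s-s_0)/2}\sup w$ for $s>s_0$, and we let $s_0\to-\infty$.

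\smallskip
(a) {\it Growth away from the origin.} Choose $C_1\ge1$ with $|\nabla U|\le C_1M^2$, and set
\[
N=8C_1M^2,\qquad r_0=9\sqrt{C_1}\,M,\qquad\mu=\sup_{B(0,r_0)\times\R}|\Omega|^2 .
\]
For $\Phi=(|y|/r_0)^N$ and $|y|\ge r_0$,
\[
-\cL\Phi=N\Big(\frac12+\frac{U\cdot y}{|y|^2}-\frac{N+1}{|y|^2}\Big)\Phi\ge\frac N4\Phi\ge2|\nabla U|\Phi .
\]
So \eqref{MP} yields
\begin{equation}\label{growth}
|\Omega(y,s)|^2\le\mu\max\{1,|y|/r_0\}^N\quad\text{in }\R^3\times\R .
\end{equation}
If $\mu=0$, then $U(\cdot,s)$ is bounded and harmonic, hence constant. Since $K$ is odd, \eqref{mild} would give $u\equiv0$. Thus $\mu>0$.

\smallskip
(b) {\it Small vorticity implies small strain.} There is an absolute constant $C_2\ge1$ such that, if $r\ge C_2M$ and $|\Omega|\le e^{-C_2M^2}$ in $B(0,3r)\times\R$, then $|\nabla U|\le\frac14$ in $B(0,r)\times\R$.

To see this, interpolate with the bound $|\nabla^2\Omega|\le CM^4$. This gives
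\[
|\Delta U|=|\nabla\times\Omega|\le CM^4e^{-C_2M^2/2}\quad\text{in }B(0,2r)\times\R .
\]
Let $1\le\ell\le C_2$. The interior gradient estimate for Poisson's equation, on balls of radius $\ell M$, gives
\[
|\nabla U|\le C/\ell+C\ell M^5e^{-C_2M^2/2}\quad\text{in }B(0,r)\times\R .
\]
We choose first $\ell$ and then $C_2$ large.

\smallskip
(c) {\it Conclusion.} Define $r>0$ by
\begin{equation}\label{defr}
\mu\,(3r/r_0)^N=e^{-2C_2M^2}.
\end{equation}
We show that $r\le CM$. We may assume $r\ge\max\{C_2M,r_0\}$. Then \eqref{growth} and (b) give $|\nabla U|\le\frac14$ in $B(0,r)\times\R$. By \eqref{Psi}, the function $\Phi=\Psi+e^{9M^2}$ satisfies $-\cL\Phi\ge-\Phi$. So \eqref{MP} applies with $E=B(0,r)$. Since $|\Omega|\le1$ on $\partial E\times\R$, we obtain
\[
\mu\le\big(e^{r_0^2/8}+e^{9M^2}\big)e^{-r^2/8}\le e^{CM^2-r^2/8}.
\]
Together with \eqref{defr} this gives $r^2/8\le CM^2+N\log(3r/r_0)$. Dividing by $M^2$, we see that $r/M\le C$.

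Now \eqref{defr} shows that $\mu\ge e^{-CM^2}$. Since $|\nabla\Omega|\le CM^3$, there are a time $s$ and a ball of radius $e^{-CM^2}$, centred in $B(0,r_0)$, on which $|\Omega(\cdot,s)|\ge e^{-CM^2}$. This proves \eqref{lower}.

\smallskip
Comparing \eqref{upper} and \eqref{lower}, we find an absolute constant $C_3$ such that
\begin{equation}\label{gap}
\sup_{\R^3\times\R}e^{-|y|^2/8}\,|V\cdot\partial_sU|\ge e^{-C_3M^2}
\end{equation}
for every nonzero mild solution satisfying \eqref{typeI} with $M\ge1$.

\step{4. Smallness of the time derivative}
Let $u$ be as in Theorem \ref{T3}, with $\nabla u\not\equiv0$. We take $A=16L^3$, where $L\ge1$ is an absolute constant to be chosen. If $S\ge1$, then \eqref{res} holds with $m=0$ and $k=\lceil S\rceil$. So let $S<1$, and assume that \eqref{res} fails for all $m,k$.

By Lemma \ref{LA1} we may replace $u$ by a nonzero mild $(\lambda,\theta)$-RDSS solution, at the price of doubling $M$. From now on $M$ denotes the doubled constant. Put $\nu_{m,k}=(m\theta+2\pi k)/S$. Then every $(m,k)\in\Z^2$ satisfies
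\begin{equation}\label{alt}
|m|+|\nu_{m,k}|\ge L^3M^4\qquad\text{or}\qquad|\nu_{m,k}|\le e^{-L^2M^2}.
\end{equation}

Fix $y\in\R^3$ and consider
\[
f(\varphi,s)=R_{-\varphi}U(R_\varphi y,s)=e^{-s/2}R_{-\varphi}\,u\big(e^{-s/2}R_\varphi y,-e^{-s}\big).
\]
Let $\rho=c_1/(M(M+|y|))$, with a small absolute constant $c_1\in(0,1)$. By Lemma \ref{LA2}, $f$ extends holomorphically to $\{|\varphi|,|s|<2\rho\}\subset\C^2$, with $|f|\le CM$. Rotations and rescalings of $u$ satisfy the same hypotheses, so the same holds around every real point $(\varphi,s)$. Thus $f$ is holomorphic and bounded by $CM$ in the tube $\{|\operatorname{Im}\varphi|,|\operatorname{Im}s|<2\rho\}$.

By \eqref{RDSS}, $f$ is invariant under the translations by $(2\pi,0)$ and $(\theta,S)$. Expanding in a Fourier series and shifting the contours, we get
\[
f=\sum_{m,k\in\Z}f_{m,k}\,e^{i(\nu_{m,k}s-m\varphi)},\qquad|f_{m,k}|\le CMe^{-\rho(|m|+|\nu_{m,k}|)}.
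\]
For fixed $m$, the numbers $\nu_{m,k}$ are spaced by $2\pi/S>1$. Hence
\[
\sum_{m,k}e^{-\rho(|m|+|\nu_{m,k}|)/4}\le C\rho^{-2}.
\]
Using \eqref{alt} and $|\nu|e^{-\rho|\nu|/4}\le C/\rho$, we obtain
\[
|\partial_sU(y,s)|\le\sum_{m,k}|\nu_{m,k}||f_{m,k}|\le CM\rho^{-3}\big(e^{-\rho L^3M^4/2}+e^{-L^2M^2}\big).
\]
Since $|V|\le M+|y|$ and $(M+|y|)^4e^{-|y|^2/16}\le CM^4$, it follows that
\[
e^{-|y|^2/8}|V\cdot\partial_sU|\le CM^8e^{-|y|^2/16}\big(e^{-\rho L^3M^4/2}+e^{-L^2M^2}\big).
\]
For $|y|\ge LM$ the Gaussian factor is at most $e^{-L^2M^2/16}$. For $|y|\le LM$ we have $\rho L^3M^4\ge c_1L^2M^2/2$. So the left-hand side is everywhere at most $CM^8e^{-cL^2M^2}$. If $L$ is a large enough absolute constant, this contradicts \eqref{gap} for every $M\ge1$. Hence \eqref{res} holds for some $m,k$.

Finally, if $\theta=0$, then \eqref{res} forces $k\ne0$, and so $\log\lambda\ge\pi/(AM^4)$.\qed

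\section{Proof of Theorems \ref{T4} and \ref{T5}}

\step{1. Proof of Theorem \ref{T4}}
Let $n=\lceil4\pi C_*/\eps\rceil$, with $\eps$ from Theorem \ref{T2}. By Dirichlet's approximation theorem there are integers $j$ and $1\le q\le n$ such that $\theta'=q\theta-2\pi j$ satisfies
\[
|\theta'|\le\frac{2\pi}n\le\frac\eps{2C_*}.
\]
Iterating \eqref{RDSS} shows that $u$ is $(\lambda^q,\theta')$-RDSS. If $c$ is small, then $S'=qS\le\eps^2/(4C_*^2)$. Hence
\[
S'+|\theta'|\le\sqrt{S'}+|\theta'|\le\eps/C_*,
\]
and \eqref{decay} implies \eqref{small} for the pair $(\lambda^q,\theta')$. By Theorem \ref{T2}, $u$ is $\alpha$-RSS with $\alpha=\theta'/S'=(\theta-2\pi j/q)/S$.

Since $u$ is nonzero and decays, $\nabla u\not\equiv0$. Remark \ref{R2} with $M=C_*$ gives $|\alpha|\ge e^{-CC_*^2}$. An $\alpha$-RSS solution with $\alpha\neq0$ is $e^{\pi/|\alpha|}$-DSS. So Theorem \ref{T1} gives $|\alpha|\le CC_*^2$.\qed

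\step{2. Proof of Theorem \ref{T5}}
We use the $\eps$-regularity theorem of Caffarelli, Kohn and Nirenberg \cite{CKN} in the following form (see \cite[Chapter 15]{RRS}). For every $\eta>0$ there is $\eps(\eta)>0$ such that a suitable weak solution with
\[
r^{-2}\int_{Q(z,r)}\big(|u|^3+|p|^{3/2}\big)\le\eps(\eta)
\]
satisfies $|u|\le\eta/r$ a.e.\ in $Q(z,r/2)$.

By scaling, $u\in L^5(\R^3\times I)$ for every compact interval $I\subset(-\infty,0)$. Let $\tilde p=(-\Delta)^{-1}\partial_i\partial_j(u_iu_j)$. The field $\nabla(p-\tilde p)$ is harmonic in $x$. By \eqref{NS}, after mollification in $(x,t)$ it lies in $L^5(\R^3)+L^{5/2}(\R^3)$ at each time, so it vanishes. We may therefore take $p=\tilde p$.

The measure $(|u|^5+|p|^{5/2})\,dx\,dt$ is invariant under $g(x,t)=(\lambda x,\lambda^2t)$. By the Calder\'on-Zygmund inequality, the fundamental domain $\R^3\times[-\lambda^2,-1)$ has measure at most $C\eps_1$. The same bound then holds for every measurable subset of $Q$ which is disjoint from its images under $g^k$, $k\ge1$.

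Let $z=(x,t)\in Q$, and put
\[
a=\min\{S,1\},\qquad r=\tfrac1{20}\big(\sqrt{-at}+a|x|\big).
\]
We claim that $Q(z,r)$ is such a set. Note that $\lambda-1\ge a/2$ and $\lambda^2-1\ge a$. Let $(x',t')\in Q(z,r)$ and $k\ge1$. If $a|x|\le\sqrt{-at}$, then
\[
|\lambda^{2k}t'-t'|\ge-at>r^2 .
\]
Otherwise $r\le a|x|/10$, so $|x'|\ge\frac9{10}|x|$ and
\[
|\lambda^kx'-x'|\ge\tfrac9{20}a|x|>2r .
\]
In both cases $g^k(x',t')\notin Q(z,r)$, which proves the claim.

H\"older's inequality now gives $r^{-2}\int_{Q(z,r)}(|u|^3+|p|^{3/2})\le C\eps_1^{3/5}$. Given $\eta>0$, for $\eps_1$ small we conclude by $\eps$-regularity and continuity that
\[
|u(x,t)|\le\frac{20\eta}{\sqrt{-at}+a|x|}\quad\forall\,(x,t)\in Q.
\]
If $S\le1$ and $20\eta\le\eps$, this implies \eqref{small} with $\theta=0$, and so $u\equiv0$. If $S>1$, then $u$ is mild and its profile satisfies $\|W\|_\infty\le20\eta$. By \eqref{Tinf}, $\|W\|_\infty\le C\|W\|_\infty^2$, so $u\equiv0$ when $\eta$ is a small enough absolute constant.\qed

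\appendix
\section{Remarks on mild ancient solutions}

We prove here two facts which are known in similar forms. The first is the splitting into a mild and a parasitic part from \cite[Section 3]{KNSS}. The second is the analyticity of bounded mild solutions (cf.\ \cite{DZ}), for which we use the parameter method of \cite{An}. By a weak solution we mean a continuous divergence free field which satisfies \eqref{NS} against divergence free test fields.

\begin{lem}\label{LA1}
Let $u$ be a weak solution satisfying \eqref{typeI}. Then
\[
b(t)=\lim_{r\to\infty}|B(0,r)|^{-1}\int_{B(0,r)}u(x,t)\,dx
\]
exists and is continuous, and $u$ is mild if $b\equiv0$. In general,
\[
\hat u(x,t)=u(x+X(t),t)-b(t),\qquad X(t)=-\int_t^0b(t')\,dt',
\]
is a mild solution with $|\hat u|\le2M/\sqrt{-t}$. If $u$ is $(\lambda,\theta)$-RDSS, so is $\hat u$.
\end{lem}

\begin{proof}
Let $v$ be the right-hand side of \eqref{mild}. It is continuous and divergence free, and $|v|\le CM^2/\sqrt{-t}$. The field $\nabla\times(u-v)$ solves the heat equation in the sense of distributions. Its spatial mollifications are $O((-t)^{-1/2})$ uniformly in $x$. They vanish by the maximum principle, on letting the initial time tend to $-\infty$. So $u-v$ is harmonic and bounded at each time, and is therefore a continuous function of $t$ alone.

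Since $K(t)$ is integrable with zero integral, the averages of $v$ over $B(0,r)$ tend to zero as $r\to\infty$, by dominated convergence. Hence $u-v=b$, and $|b|\le M/\sqrt{-t}$.

By Galilean invariance $\hat u$ is a weak solution. Its averages tend to zero, so it is mild by the first part. Finally, \eqref{RDSS} implies $b(t)=\lambda R_\theta b(\lambda^2t)$ and $X(\lambda^2t)=\lambda R_{-\theta}X(t)$. This gives \eqref{RDSS} for $\hat u$.
\end{proof}

\begin{lem}\label{LA2}
Let $u$ be mild and satisfy \eqref{typeI} with $M\ge1$. For every $x\in\R^3$, the map $(\zeta,\zeta_0)\mapsto u(x+\zeta,-1+\zeta_0)$ extends holomorphically to
\[
\{(\zeta,\zeta_0)\in\C^3\times\C:\ |\zeta|<c/M,\ |\zeta_0|<c/M^2\},
\]
and is bounded there by $CM$. In particular, by scaling, $u$ is a smooth solution of \eqref{NS}.
\end{lem}

\begin{proof}
Let $T=\kappa/M^2$ with $0<\kappa<1$, and let $t_0=-1-T$. For $a\in\C$ with $|a-1|<\frac12$, and $\gamma\in\C^3$ with $|\gamma|<M$, consider on $[0,T]$ the equation
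\[
v(t)=e^{at\Delta}u(t_0)+\int_0^t\Big(\gamma\cdot\nabla e^{a(t-t')\Delta}v(t')+aK(a(t-t'))*(v\otimes v)(t')\Big)dt' .
\]
Here $K(at)$ stands for $e^{(a-1/4)t\Delta}K(t/4)$. The three kernels are holomorphic in $a$. Their $L^1$ norms are at most $C$, $CM(t-t')^{-1/2}$ and $C(t-t')^{-1/2}$, respectively.

If $\kappa$ is a small absolute constant, the right-hand side is thus a contraction on a ball $\{\|v\|_\infty\le CM\}$ with $C\ge2$, uniformly in $(a,\gamma)$. The Picard iterates are holomorphic in $(a,\gamma)$, and so is their uniform limit.

For real $(a,\gamma)$, the function $u(x+t\gamma,t_0+at)$ lies in this ball. It is a mild solution of
\[
\partial_tv-a\Delta v=\gamma\cdot\nabla v-a\,\mathbb P\nabla\cdot(v\otimes v),\qquad v(0)=u(t_0),
\]
so it is the fixed point. Evaluating at $t=T$, with $\zeta=T\gamma$ and $\zeta_0=(a-1)T$, proves the lemma.
\end{proof}

\end{document}
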